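# The optimal form of Jaffard's theorem, and sharp norm control in Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large each entry of $A^{-1}$ can be, given the polynomial off-diagonal decay of $A$ and the operator norm of $A^{-1}$. The upper and lower bounds match, up to constants, in every dimension and for every decay order. We also prove that all Gröchenig–Schur algebras with polynomial weights above the algebra threshold admit polynomial norm control, and we compute the optimal exponent. This answers a question of Shin and Sun.

## 1. Introduction and results

Matrices are indexed by $\mathbb Z^d$, $|x|$ is the maximum norm, and $\log=\log_2$. We write $\|T\|_{t\to u}$ for the norm of $T:\ell^t\to\ell^u$, $\|T\|_t=\|T\|_{t\to t}$, and $t'$ for the conjugate exponent.

Let $1\le p\le\infty$ and $s:=\alpha-d/p'>0$. The *Gröchenig–Schur algebra* $\mathcal S=\mathcal S_{p,\alpha}$ is normed by the supremum of the $\ell^p$ norms of all rows and columns of $\big((1+|x-y|)^\alpha A(x,y)\big)$. For $p=\infty$ and $\alpha=r>d$ it is the *Jaffard algebra*:
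$$\|A\|_{\mathcal J_r}=\sup_{x,y}(1+|x-y|)^r|A(x,y)|,\qquad s=r-d .$$
By homogeneity we may assume that $A$ has norm at most 1 in the algebra. We also assume $\|A^{-1}\|_q\le K$, where $K\ge2$ and $1\le q\le\infty$. Put
$$\nu=\max(1,1/s),\qquad N=\begin{cases}K,&s>1,\\ K\log K,&s=1,\\ K^{1/s},&s<1.\end{cases}$$
Then $K^\nu\le N\le K^\nu\log K$ and $\nu s\ge1$. The constants $c,C$ and those implicit in $\lesssim,\asymp$ depend only on $d,p,q,\alpha$ (or $r$).

### Previous results

Jaffard [J] proved that $\mathcal J_r$ is inverse-closed in $\mathcal B(\ell^2)$. Building on Baskakov [B], Gröchenig and Klotz [GK] proved for $d=1$, $q=2$ that
$$|A^{-1}(x,y)|\lesssim K^{2r+3+2/(r-1)}(1+|x-y|)^{-r}.$$
The best bound I know of is due to Shin and Sun [SS1]:
$$|A^{-1}(x,y)|\lesssim K^{1+\nu r}(1+|x-y|)^{-r},\tag{1}$$
with an additional logarithmic factor if $r=d+1$. For $r>d+1$ their example leaves a gap of one power of $K$. Polynomial control for $q\neq2$ was obtained in [FS, FSS].

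For $p<\infty$, the algebra $\mathcal S_{p,\alpha}$ is inverse-closed in $\mathcal B(\ell^2)$ [GL, Su], with superpolynomial norm control (see [SS2]). Shin and Sun [SS2] record as an open problem whether it admits polynomial norm control in $\mathcal B(\ell^q)$.

### New results

**Theorem 1.** *Let $r>d$, $1\le q\le\infty$, and*
$$E(K,z)=\sup\{|A^{-1}(z,0)|:\ \|A\|_{\mathcal J_r}\le1,\ \|A^{-1}\|_q\le K\}.$$
*For all $K\ge2$ and $z\in\mathbb Z^d$,*
$$Ke^{-C|z|/N}+\frac{K^2N^d}{(N+|z|)^r}\ \lesssim\ E(K,z)\ \lesssim\ Ke^{-c|z|/N}+\frac{K^2N^d}{(N+|z|)^r}.$$
*Consequently, the supremum of $\|A^{-1}\|_{\mathcal J_r}$ over the same class is $\asymp KN^r$.*

For $r>d+1$, translation invariance gives
$$|A^{-1}(x,y)|\lesssim Ke^{-c|x-y|/K}+K^{d+2}(K+|x-y|)^{-r}.$$
This implies (1). For $|x-y|\ge CK\log K$ it replaces the factor $K^{r+1}$ in (1) by the optimal factor $K^{d+2}$, **whose exponent does not depend on $r$**. In the setting of [GK] with $r>2$, this factor is $K^3$. The exponential term is of the type known for banded matrices [DMS].

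The theorem also shows that the exponent in (1) is optimal as a bound for the norm, and that a factor $(\log K)^{d+1}$ is necessary at $r=d+1$. For positive definite matrices the norm bound itself improves.

**Theorem 2.** *Let $\|A\|_{\mathcal J_r}\le1$ and $A=A^*\ge K^{-1}I$ on $\ell^2$. Then the upper bound of Theorem 1 holds for $|A^{-1}(z,0)|$ with $N$ replaced by*
$$N_+=K^{1/2}\ \ (s>2),\qquad N_+=(K\log K)^{1/2}\ \ (s=2),\qquad N_+=K^{1/s}\ \ (s<2).$$
*In particular, for $r>d+2$ we have $\|A^{-1}\|_{\mathcal J_r}\lesssim K^{1+r/2}$, and this last bound is optimal.*

For the Schur algebras, define $\phi$ on $[0,\infty)$ recursively by
$$\phi(\sigma)=\begin{cases}1+\nu\sigma,&0\le\sigma\le\alpha,\\ \max\{1+\nu\sigma,\ \phi(\sigma-s)+\phi(\sigma-\alpha)\},&\sigma>\alpha.\end{cases}$$
The recursion terminates because $0<s\le\alpha$. By induction, $\phi$ is nondecreasing.

**Theorem 3.** *Let $1\le p,q\le\infty$, $\alpha>d/p'$, and*
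$$\gamma=\phi\Big(\alpha+d\Big(\frac1p-\frac1{\max(q,q')}\Big)_+\Big).$$
*For all $K\ge2$,*
$$K^\gamma\lesssim\sup\{\|A^{-1}\|_{\mathcal S}:\ \|A\|_{\mathcal S}\le1,\ \|A^{-1}\|_q\le K\}\lesssim K^\gamma(\log K)^C .$$

So the question of Shin and Sun has a positive answer, and $\gamma$ is the exact exponent. We do not determine the logarithmic factor.

For $q=2\le p$ we get $\gamma=1+\nu\alpha$. For $q=2$, $p=1$, $\alpha\le1$ we get
$$\gamma=2^{\lfloor\tau\rfloor}(1+\tau-\lfloor\tau\rfloor),\qquad \tau=1+\frac d{2\alpha}.$$
Thus the optimal degree for the classical weighted Schur algebra grows exponentially in $1/\alpha$.

**Sources of the methods.** The upper bounds use banded approximation as in [B], the conjugation of Combes and Thomas [CT], and a decomposition at scale $N$ as in [SS1]. Changing the exponent of $\ell^t$ in small steps is an idea from [ABK, Te]. The dyadic construction in Lemma 6 is inspired by a state-transfer protocol in [Tr].

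## 2. Truncation and exponential weights

Assume $\|A\|_{\mathcal S}\le1$ and $\|A^{-1}\|_q\le K$. The transpose $A^{\mathsf T}$ satisfies the same assumptions with $q'$ in place of $q$. In particular, $A^{-1}$ is given by a matrix even when $q=\infty$. Let $A_R$ be the matrix obtained from $A$ by setting the entries with $|x-y|>R$ to zero.

Define
$$\|T\|_{t\to u;R}=\sup_w\|e^wTe^{-w}\|_{t\to u},\qquad \|T\|_{t;R}=\|T\|_{t\to t;R},$$
where $w$ runs over the bounded real $1/R$-Lipschitz functions on $\mathbb Z^d$. These norms are submultiplicative and nonincreasing in $R$. Applying the definition to $\min(w,n)$ and letting $n\to\infty$ gives
$$\|e^wTf\|_u\le\|T\|_{t\to u;R}\,\|e^wf\|_t\tag{2}$$
for every $1/R$-Lipschitz $w\ge0$, bounded or not.

For an integer $R$ and $m\in\mathbb Z^d$, let $P_m$ be the coordinate projection onto $Rm+[0,R)^d$. The weight $w(x)=\min(|x-Rn|/R,\ |m-n|)$ is at most 1 on the $n$th cube and at least $|m-n|-1$ on the $m$th. Hence
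$$\|P_mTP_n\|_{t\to u}\le e^{2-|m-n|}\,\|T\|_{t\to u;R}.\tag{3}$$

**Lemma 4.** *Let $L=\lceil C_0N\rceil$, with $C_0$ a sufficiently large constant. For every integer $R\ge L$, the matrix $A_R$ is invertible on $\ell^q$, $\|A_R^{-1}\|_{q;R}\le2K$, and*
$$A^{-1}=\sum_{n\ge0}\big(-A_R^{-1}(A-A_R)\big)^nA_R^{-1}\quad\text{in }\mathcal B(\ell^q).\tag{4}$$

*Proof.* By Hölder's inequality,
$$\sum_{y:\,|x-y|\ge k}\big(|A(x,y)|+|A(y,x)|\big)\lesssim k^{-s}\qquad(k\ge1).\tag{5}$$
The entries of $e^wA_Re^{-w}-A$ are bounded by $2\min(1,|x-y|/R)\,|A(x,y)|$. Also $\min(1,n/R)=R^{-1}\sum_{k=1}^R1_{\{n\ge k\}}$ for integers $n\ge0$. Schur's test therefore gives
$$\|e^wA_Re^{-w}-A\|_q\lesssim R^{-1}\sum_{k=1}^Rk^{-s}.$$
The right side is nonincreasing in $R$. It has order $R^{-1}$, $R^{-1}\log(2R)$ or $R^{-s}$ according as $s>1$, $s=1$ or $s<1$. For large $C_0$ and $R\ge L$, the left side is thus at most $1/(4K)$. All assertions follow by Neumann series. ∎

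## 3. The upper bound in Theorem 1, and Theorem 2

Let $\|A\|_{\mathcal J_r}\le1$. Use cubes of side $L$ and put
$$[T]=\sup_{m,n}(1+|m-n|)^r\|P_mTP_n\|_q .$$
Since $r>d$, the function $\theta(m)=(1+|m|)^{-r}$ satisfies $\theta*\theta\lesssim\theta$. Hence $[ST]\lesssim[S][T]$.

Let $G=A_L^{-1}$ and $F=A-A_L$. By (3) and Lemma 4,
$$|G(x,y)|\lesssim Ke^{-|x-y|/L},\qquad [G]\lesssim K.$$
If $x,y$ lie in the cubes $m,n$ and $|x-y|>L$, then $|x-y|\ge L(1+|m-n|)/3$. Each cube has $L^d$ points, so $[F]\le3^rL^{d-r}=3^rL^{-s}$.

None of these constants depends on $C_0$, and $KL^{-s}\le C_0^{-s}$. For large $C_0$, the series (4) therefore converges geometrically in $[\,\cdot\,]$, and $[A^{-1}-G]\lesssim K^2L^{-s}$. Thus
$$|A^{-1}(x,y)|\lesssim Ke^{-|x-y|/L}+K^2L^{d-r}(1+|x-y|/L)^{-r}.$$
As $L\asymp N$, this is the upper bound in Theorem 1.

**Proof of Theorem 2.** The Hermitian part of $e^wA_Le^{-w}$ has entries $\cosh(w(x)-w(y))A_L(x,y)$. They differ from those of $A$ by at most $\min(1,|x-y|^2/L^2)\,|A(x,y)|$. By (5), the difference has operator norm
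$$\lesssim L^{-2}\sum_{k=1}^L k^{1-s}.$$
For $L=\lceil C_0N_+\rceil$ and $C_0$ large, this norm is at most $1/(4K)$.

So $e^wA_Le^{-w}$ has Hermitian part at least $(2K)^{-1}I$. It is therefore invertible, and $\|A_L^{-1}\|_{2;L}\le2K$. Since $N_+^s\ge K$, the preceding argument applies unchanged.

For optimality take $d=1$; for $d>1$, tensor with the identity. Let $n=\lceil\sqrt K\rceil$ and $\Gamma(x,y)=ne^{-|x-y|/n}$. The symbol of $\Gamma^{-1}$ is
$$\frac{|1-e^{-1/n}e^{i\xi}|^2}{n(1-e^{-2/n})},$$
so $\Gamma^{-1}$ is positive definite and tridiagonal, with uniformly bounded entries.

Let $D$ be diagonal, equal to $\sqrt n$ at the sites $0,n$ and to 1 elsewhere. We have $\|\Gamma\|_2\lesssim n^2$, the columns of $\Gamma$ have $\ell^2$ norm $\lesssim n^{3/2}$, and its entries are at most $n$. Hence $\|D\Gamma D\|_2\lesssim n^2$.

The positive definite matrix $A=D^{-1}\Gamma^{-1}D^{-1}$ thus satisfies $\|A\|_{\mathcal J_r}\lesssim1$, $\|A^{-1}\|_2\lesssim K$ and $A^{-1}(n,0)=n^2/e$. So $\|A^{-1}\|_{\mathcal J_r}\gtrsim K^{1+r/2}$. The next remark completes the proof. ∎

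**Remark (rescaling).** For all our lower bounds it suffices to find examples with algebra norm at most $C_1$ and $\|A^{-1}\|_q\le C_1K$, for a constant $C_1\geq 1$. If $K\ge2C_1^2$, take the example for $K/C_1^2$ and divide it by $C_1$. If $K<2C_1^2$, use $A=I$ for the norm bounds and $A=I-\frac12(1+|z|)^{-r}\delta_z\delta_0^{\mathsf T}$ for $E(K,z)$. Here $\delta_z$ is the unit vector at $z$.

## 4. The lower bound in Theorem 1

Call a matrix $U$ *admissible* if it has nonnegative entries, $\|U\|_q\lesssim1$, and $U=(KT)^{-1}$ for some $T$ with $\|T\|_{\mathcal J_r}\lesssim1$. Conjugation by a translation $\tau_z$ preserves admissibility. The transpose of a matrix admissible for $q'$ is admissible for $q$.

**Lemma 5 (composition).** *Let $U_1,\dots,U_n$ be admissible, with $n\lesssim1$. Define a bijection $\iota:\mathbb Z^d\times\{1,\dots,n\}\to\mathbb Z^d$ by $\iota(x,i)=(nx_1+i-1,x_2,\dots,x_d)$. There is a matrix $A$ with $\|A\|_{\mathcal J_r}\lesssim1$, $\|A^{-1}\|_q\lesssim K$ and*
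$$A^{-1}(\iota(x,n),\iota(y,1))=K\,(U_n\cdots U_1)(x,y).$$

*Proof.* Take the block bidiagonal matrix with diagonal blocks $(KU_i)^{-1}$ and subdiagonal blocks $-K^{-1}I$. Its inverse is block lower triangular, with $(i,j)$ block $KU_i\cdots U_j$. Transport it to $\mathbb Z^d$ by $\iota$, and note that $1+|\iota(x,i)-\iota(y,j)|\le n(1+|x-y|)$. ∎

The main step is to spread a unit vector over a cube of side $N$ while losing only a constant factor in norm.

**Lemma 6 (spreading).** *There is a cube $Q=a+\{0,\dots,\ell-1\}^d$, independent of $q$ and with $N\le\ell\le2N$, and a product $V$ of at most $2d$ admissible matrices, such that*
$$V\delta_0\gtrsim N^{-d/q}1_Q.$$
*If $s\ge1$, then moreover $(V\delta_0)(a+x)\gtrsim N^{-d/q}e^{-C|x|/N}$ for all $x\in\mathbb N_0^d$.*

*Proof for $s<1$.* Choose $J$ with $N\le2^J<2N$. For $0\le i,j\le J$ put
$$Q_j=[2^j-1,2^{j+1}-1)^d,\qquad g_j=(1+\min(j,J-j))^2,$$
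$$W_{ij}=2^{-id/q}\,2^{-jd/q'}\,1_{Q_i}1_{Q_j}^{\mathsf T}.$$
The cubes are disjoint and $Q_0=\{0\}$. The $W_{ij}$ have norm 1 on $\ell^q$ and multiply like matrix units. Let $D$ be diagonal, equal to $2^{js}$ on $Q_j$ and to 1 elsewhere, and put
$$T=\Big(I-\sum_{j<J}\frac{g_{j+1}}{g_j}W_{j+1,j}\Big)D^{-1}.$$
The $j$th term contributes entries $O(2^{-j(d+s)})$ at distance at most $2^{j+2}$ from the diagonal. So $\|T\|_{\mathcal J_r}\lesssim1$. Furthermore,
$$T^{-1}=D+\sum_{i>j}2^{is}\frac{g_i}{g_j}W_{ij},$$
$$\|T^{-1}\|_q\le2^{Js}+\Big(\sum_i2^{is}g_i\Big)\Big(\sum_jg_j^{-1}\Big)\lesssim2^{Js}\asymp K .$$
As $g_0=g_J=1$, we have $T^{-1}\delta_0\ge2^{Js}2^{-Jd/q}1_{Q_J}$. Take $V=(KT)^{-1}$ and $Q=Q_J$.

*Proof for $s\ge1$.* We first spread in one direction. Let $M\le K$ be a power of 2, where $M>1$ is allowed only if $s=1$. Put
$$m=\sum_{k=1}^M\frac1k,\qquad\lambda=Km,\qquad h_\lambda(t)=\lambda^{-1/q}e^{-t/\lambda}1_{\{t\ge0\}}.$$
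Write $x=(t,x')\in\mathbb Z\times\mathbb Z^{d-1}$ and $Sf(t,x')=f(t-1,x')$. Let $\Pi_k$ average in $x'$ over the dyadic cubes of side $2^{\lceil\log k\rceil}$, with $\Pi_k=I$ if $d=1$. Define
$$H=\rho I-\sum_{k=1}^Mk^{-2}S^k\Pi_k,\qquad\rho=\sum_{k=1}^Mk^{-2}e^{k/\lambda}\lesssim1 .$$
The $k$th term has entries at most $k^{-d-1}$, located where $x_1-y_1=k$ and $|x-y|\le2k$. Thus $\|H\|_{\mathcal J_{d+1}}\lesssim1$. For $M=1$ the matrix $H$ has bandwidth 1. In all allowed cases, $\|H\|_{\mathcal J_r}\lesssim1$.

Each $S^k\Pi_k$ is doubly stochastic, and $\rho-\sum_{k\le M} k^{-2}\ge m/\lambda=1/K$. By the Neumann series, $H^{-1}$ is nonnegative, with row and column sums at most $K$.

Let $\chi(x')\ge0$ be bounded and constant on dyadic cubes of side $M$. Put
$$\psi(t)=\min\big(1,(t+M)_+/M\big),\qquad f(t,x')=e^{-t/\lambda}\psi(t)\chi(x').$$
Then $Hf=\beta\otimes\chi$, where
$$\beta(t)=\sum_{k=1}^Mk^{-2}e^{(k-t)/\lambda}\big(\psi(t)-\psi(t-k)\big).$$
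Let $\Omega=\{t:|t|<M\}$ and $\Omega_0=\{t:-M/2\le t\le0\}$. The difference $\psi(t)-\psi(t-k)$ lies in $[0,k/M]$, vanishes off $\Omega$, and is at least $k/(2M)$ on $\Omega_0$. Hence
$$\frac m{2M}1_{\Omega_0}\le\beta\le\frac{e^2m}M1_\Omega .\tag{6}$$

Take $\chi=1$, so that $f\le e$. The left inequality in (6) gives $H^{-1}(1_{\Omega_0}\otimes1)\le2eM/m$. The matrix $H$ commutes with $S$, and four translates of $\Omega_0$ cover $\Omega$. So, if $P$ is the projection onto $\Omega\times\mathbb Z^{d-1}$, the row sums of $H^{-1}P$ are $\lesssim M/m=KM/\lambda$. Its column sums are at most $K$. By interpolation,
$$\|H^{-1}P\|_q\lesssim K(M/\lambda)^{1/q'}.$$
Put $D=(\lambda/M)^{1/q'}P+(I-P)$ and $U=K^{-1}H^{-1}D$. Then $\|U\|_q\lesssim1$, and $(KU)^{-1}=D^{-1}H$ with $D\ge I$. So $U$ is admissible. The right inequality in (6), for general $\chi$, gives
$$U\big(M^{-1/q}1_\Omega\otimes\chi\big)\ \ge\ \frac{(\lambda/M)^{1/q'}M^{-1/q}}{K}\cdot\frac{M}{e^2m}\,f\ \ge\ e^{-2}\,h_\lambda\otimes\chi .\tag{7}$$

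Start from $\delta_0$ and apply (7) with $M=1$ in each coordinate direction in turn. We obtain a vector $\gtrsim h_K\otimes\dots\otimes h_K$. For $s>1$ this proves the lemma, with $a=0$ and $\ell=\lceil N\rceil$.

For $s=1$, continue with $K/2<M\le K$, so that $\lambda\asymp K\log K=N$. Each factor $h_K$ is $\gtrsim M^{-1/q}1_{[0,2M)}$. The latter function is constant on dyadic intervals of length $M$ and dominates $M^{-1/q}1_{\Omega+M}$.

Apply (7), translated by $M$, in each direction in turn. After each step, replace the new factor $h_\lambda(\cdot-M)$ by its minimum on each dyadic interval of length $M$. This loses at most a factor $e$ and preserves the hypothesis on $\chi$ for the next step. The lemma follows with $a=(M,\dots,M)$ and $\ell=\lceil N\rceil$. ∎

**Completion of the proof of Theorem 1.** Let $V$ and $V'$ be given by Lemma 6 for $q$ and $q'$. For $z\in\mathbb Z^d$ put
$$\eta=\frac{KN^d}{2(N+|z|)^r}\le\frac12,\qquad Z=\eta\,\ell^{-d}\,1_{Q+z}1_Q^{\mathsf T}.$$
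Then $\|Z\|_q=\eta$ and $\|K^{-1}Z\|_{\mathcal J_r}\lesssim1$. So $(I-Z)^{-1}$ is admissible, and it dominates $I+Z$ entrywise. The matrix
$$Y=\tau_z(V')^{\mathsf T}\tau_{-z}\,(I-Z)^{-1}\,V$$
is a product of $n\le4d+1$ admissible matrices, with $n$ independent of $z$. It satisfies
$$Y(z,0)\ge\langle V\delta_0,\tau_zV'\delta_0\rangle+\langle ZV\delta_0,\tau_zV'\delta_0\rangle .$$

The second term is $\gtrsim\eta$ by Lemma 6. If $s\ge1$, sum the first term over $Q+z^+$, where $z^+$ is the coordinatewise positive part of $z$. This shows that the first term is $\gtrsim e^{-C|z|/N}$. If $s<1$, then $2\eta=(1+|z|/N)^{-r}\gtrsim e^{-|z|/N}$. In all cases Lemma 5 gives a matrix $A$ with
$$A^{-1}(\iota(z,n),0)\gtrsim Ke^{-C|z|/N}+K^2N^d(N+|z|)^{-r}.$$

Any site $w$ can be written as $\iota(z,i)$, and then $|z|\le|w|$. Interchange the columns $w$ and $\iota(z,n)$ of $A$. These sites are at distance less than $n$, so $\|A\|_{\mathcal J_r}$ changes by a bounded factor. The norm $\|A^{-1}\|_q$ is unchanged, and the large entry of $A^{-1}$ moves to $(w,0)$. Rescaling gives the lower bound for $E(K,w)$.

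The assertion about $\|A^{-1}\|_{\mathcal J_r}$ follows from $K\le N^s$ for the upper bound, and by taking $|z|\asymp N$ for the lower bound. ∎

## 5. The upper bound in Theorem 3

Let $\|A\|_{\mathcal S}\le1$ and $\|A^{-1}\|_q\le K$. Put $R_k=2^kL$ and $G_k=A_{R_k}^{-1}$. For $k\ge1$ put
$$F_k=A_{R_k}-A_{R_{k-1}},\qquad \Delta_k=G_k-G_{k-1}=-G_kF_kG_{k-1}.$$
Write $X\lessapprox_kY$ for $X\le C(k+\log K)^CY$.

**Lemma 7.** *(a) If $t\le t_1$, $t\le u$ and $R\in\mathbb N$, then*
$$\|T\|_{t\to u;2R}\lesssim R^{d(1/u-1/u_1)_+}\|T\|_{t_1\to u_1;R}.$$
*(b) If $0\le1/t-1/u\le1/p'$, then $\|F_k\|_{t\to u;R_k}\lesssim R_k^{-s-d(1/t-1/u)}$.*

*Proof.* (a) Use cubes of side $R$. By Hölder's inequality,
$$\|P_mTP_n\|_{t\to u}\le R^{d(1/u-1/u_1)_+}\|P_mTP_n\|_{t_1\to u_1}.$$
Conjugation by $e^w$, with $w$ a $1/(2R)$-Lipschitz function, multiplies the norm of this block by at most $e^{(|m-n|+1)/2}$. By (3), the summable factor $e^{-|m-n|/2}$ remains. Apply Young's inequality to the sequence of block norms and use $\ell^t\subset\ell^u$.

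(b) Define $\rho\le p$ by $1/\rho'=1/t-1/u$. Each row and column of $e^wF_ke^{-w}$ has $O(R_k^d)$ nonzero entries and $\ell^p$ norm $O(R_k^{-\alpha})$. Its $\ell^\rho$ norm is therefore
$$\lesssim R_k^{d/\rho-d/p-\alpha}=R_k^{-s-d/\rho'}.$$
This bounds the norms $\ell^1\to\ell^\rho$ and $\ell^{\rho'}\to\ell^\infty$. Now apply the Riesz–Thorin theorem. ∎

**Proposition 8.** *Let $1\le t\le\infty$ and $\sigma=d|1/t-1/q|$. There is an integer $b$ such that*
$$\|G_k\|_{t;bR_k}\lessapprox_kK^{\phi(\sigma)}\qquad(k\ge0).$$
*Here $b$ and the constants depend only on $d,p,q,\alpha,t$.*

*Proof.* By transposition we may assume $t\le q$. We use induction on $\lceil\sigma/s\rceil$. The case $\sigma=0$ is Lemma 4.

For $\sigma>0$ put $\sigma_1=(\sigma-s)_+$ and $\sigma_2=(\sigma-\alpha)_+$, and define $t_j$ by $d(1/t_j-1/q)=\sigma_j$. Then $t\le t_1\le t_2\le q$ and $\sigma_1-\sigma_2\le\alpha-s=d/p'$.

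Apply the induction hypothesis to $G_i$ on $\ell^{t_2}$ and to $G_{i-1}$ on $\ell^{t_1}$, and apply Lemma 7(b) to $F_i$. For some integer $b$ this gives
$$\|\Delta_i\|_{t_1\to t_2;bR_i}\lessapprox_iK^{\phi(\sigma_1)+\phi(\sigma_2)}R_i^{-s-\sigma_1+\sigma_2}.$$
By Lemma 7(a), passing to $\ell^t$ costs a factor $R_i^{\sigma-\sigma_2}$:
$$\|\Delta_i\|_{t;2bR_i}\lessapprox_iK^{\phi(\sigma_1)+\phi(\sigma_2)}R_i^{\sigma-s-\sigma_1}.$$

If $\sigma>\alpha$, the right side equals $K^{\phi(\sigma-s)+\phi(\sigma-\alpha)}\le K^{\phi(\sigma)}$. If $\sigma\le\alpha$, use $\sigma_2=0$, $\sigma-s-\sigma_1\le0$ and $R_i\ge K^\nu$. The right side is then at most
$$K^{2+\nu(\sigma-s)}\le K^{1+\nu\sigma}=K^{\phi(\sigma)}.$$

Finally, $\|G_0\|_{t;2L}\lesssim KL^\sigma\lessapprox_0K^{\phi(\sigma)}$ by Lemmas 4 and 7(a). Summing $G_k=G_0+\sum_{i=1}^k\Delta_i$ proves the claim, with $2b$ in place of $b$. ∎

Put $\sigma_*=\alpha+d(1/p-1/q)_+$. Fix $y$ and let $v(x)=(1+|x-y|)^\alpha$. We shall prove
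$$\|vA^{-1}\delta_y\|_p\lesssim K^{\phi(\sigma_*)}(\log K)^C.\tag{8}$$
Together with the same estimate for $A^{\mathsf T}$ and $q'$, this is the upper bound in Theorem 3.

First observe that
$$\phi(d/q')+\phi(d|1/p-1/q|)\le\phi(\sigma_*).$$
Indeed, if $p<q$, the two arguments on the left are $\sigma_*-s$ and $\sigma_*-\alpha$. If $p\ge q$, they sum to $\alpha-s$, so the left side is $2+\nu(\alpha-s)\le1+\nu\alpha$. Proposition 8 therefore gives an integer $b\ge2$ with
$$\|G_i\|_{p;bR_i}\,\|G_j\|_{1;bR_j}\lessapprox_kK^{\phi(\sigma_*)}\qquad(i,j\le k).\tag{9}$$

**The truncated inverse.** Since $v(x)\lesssim R^\alpha e^{|x-y|/R}$, inequality (2) gives $\|vT\delta_y\|_p\lesssim R^\alpha\|T\|_{1\to p;R}$. For $T=G_0$, Lemmas 4 and 7(a) yield
$$\|vG_0\delta_y\|_p\lesssim KL^{\sigma_*}\lessapprox_0K^{\phi(\sigma_*)}.$$
For $T=\Delta_i$, use (9) and $\|F_i\|_{1\to p;R_i}\lesssim R_i^{-\alpha}$ to get $\|v\Delta_i\delta_y\|_p\lessapprox_iK^{\phi(\sigma_*)}$. Hence
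$$\|vG_k\delta_y\|_p\lessapprox_kK^{\phi(\sigma_*)}.\tag{10}$$

**The remainder.** Let $F=A-A_{R_k}$ and
$$\tilde v(x)=\big((1+\alpha)bR_k+|x-y|\big)^\alpha .$$
Then $\tilde v\ge v$, and $\ln\tilde v$ is $1/(bR_k)$-Lipschitz. If $F(x,x')\ne0$, then $|x-x'|>R_k$, and so $\tilde v(x)\lesssim(1+|x-x'|)^\alpha+v(x')$. By Minkowski's inequality, (5) and Schur's test,
$$\|\tilde vFf\|_p\lesssim\|f\|_1+R_k^{-s}\|vf\|_p .$$
With (2) this gives
$$\|vG_kFf\|_p\le C_2\|G_k\|_{p;bR_k}\big(\|f\|_1+R_k^{-s}\|vf\|_p\big).\tag{11}$$

Choose $k=\lceil C_3\log K\rceil$. We have $\|F\|_1\lesssim R_k^{-s}\le2^{-ks}$, while the bounds of Proposition 8 are polynomial in $k$ and $K$. So for a large constant $C_3$,
$$C_2\|G_k\|_{p;bR_k}R_k^{-s}\le\tfrac12,\qquad\|G_kF\|_1\le\tfrac12 .$$
Let $f_n=(-G_kF)^nG_k\delta_y$. Then $\|f_n\|_1\le2^{-n}\|G_k\|_1$, and (11) gives
$$\|vf_{n+1}\|_p\le C_22^{-n}\|G_k\|_{p;bR_k}\|G_k\|_1+\tfrac12\|vf_n\|_p .$$
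Summing over $n$ and using (4),
$$\|vA^{-1}\delta_y\|_p\le2\|vG_k\delta_y\|_p+4C_2\|G_k\|_{p;bR_k}\|G_k\|_1 .$$
Now (9) and (10) imply (8). ∎

## 6. The lower bound in Theorem 3

By transposition assume $q\ge2$, so that $\gamma=\phi(\sigma_*)$.

Use the constructions of Section 4 with $r=d+s$ if $s\ne1$, and with $r=d+2$ if $s=1$. Their length scale is then $K^\nu$, we have $r\ge\alpha+d/p$, and the construction with $M>1$ is not needed.

In the matrices $(KU)^{-1}$ that are used, every row and column is a sum of boundedly many vectors of the following kind: for some $\rho\ge1$, the entries are $O(\rho^{-r})$ and lie within distance $O(\rho)$ of the diagonal. Such a vector has weighted $\ell^p$ norm $O(\rho^{\alpha+d/p-r})=O(1)$. So the matrices assembled from them by Lemma 5 satisfy $\|A\|_{\mathcal S}\lesssim1$.

**The case $p\ge q$.** Section 4 gives an entry of $A^{-1}$ of size $\gtrsim K$ at distance $\asymp K^\nu$ from the diagonal. Thus $\|A^{-1}\|_{\mathcal S}\gtrsim K^{1+\nu\alpha}=K^\gamma$.

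**The case $p<q$.** Let $\ell\ge K^\nu$ be an integer and $g>0$. An *$(\ell,g)$-block* is a real invertible matrix $B$, indexed by a subset of a cube of side $O(\ell)$, with the following properties:

- $\|B\|_{\mathcal S}\lesssim1$ and $\|B^{-1}\|_q\lesssim K$;
- there are an input site $o$ and a set $X$ of $\ell^d$ output sites such that $B^{-1}(x,o)\gtrsim g\,\ell^{-d/q}$ for all $x\in X$.

*Step 1: there is an $(\ell,K)$-block with $\ell\asymp K^\nu$.* Restrict the factors in Lemma 6 to $[0,2\ell)^d$. For $s<1$, the matrix $T$ is the identity outside this cube. For $s\ge1$, each factor and its inverse act along one coordinate and are lower triangular. In both cases restriction commutes with inversion and leaves $V\delta_0$ unchanged on $Q$. Now apply the construction of Lemma 5 to the restricted factors.

*Step 2: an $(\ell_1,g_1)$-block $B_1$ and an $(\ell_2,g_2)$-block $B_2$ yield an $(\ell,g)$-block with*
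$$\ell=\ell_1\ell_2,\qquad g=g_1g_2\,\ell_1^{-s}\ell_2^{-\alpha}.\tag{12}$$
Let $n=\ell_1^d$. Place one copy of $B_1$ and $n$ translates of $B_2$ disjointly in a cube of side $O(\ell)$. Let $X_1$ be the output set of $B_1$, and let $X_0$ be the set of the $n$ inputs of the copies of $B_2$. Put
$$Z=\ell^{-\alpha}n^{-1/p}\,1_{X_0}1_{X_1}^{\mathsf T},\qquad B=\begin{pmatrix}B_1&0\\-Z&B_2^{\oplus n}\end{pmatrix}.$$
Every row and column of $Z$ has at most $n$ nonzero entries, all within $O(\ell)$ of the diagonal. So $\|Z\|_{\mathcal S}\lesssim1$. Also
$$\|Z\|_q=\ell^{-\alpha}n^{1/p'}=\ell_1^{-s}\ell_2^{-\alpha}\le K^{-1}.$$
The lower left block of $B^{-1}$ is $(B_2^{-1})^{\oplus n}ZB_1^{-1}$. Hence $\|B^{-1}\|_q\lesssim K$.

Take the input $o$ of $B_1$ as the input of $B$. Take the $n\ell_2^d=\ell^d$ outputs of the copies of $B_2$ as its outputs. At each output $x$,
$$B^{-1}(x,o)\gtrsim g_2\ell_2^{-d/q}\cdot\ell^{-\alpha}n^{-1/p}\cdot n\,g_1\ell_1^{-d/q}=g\,\ell^{-d/q}.$$
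This proves (12).

*Step 3: for each fixed $\sigma\ge0$ there is a block with $g\ell^\sigma\ge K^{\phi(\sigma)}$.* If $\phi(\sigma)=1+\nu\sigma$, use Step 1. Otherwise, take by induction blocks for $\sigma-s$ and $\sigma-\alpha$, and combine them. By (12),
$$g\ell^\sigma=(g_1\ell_1^{\sigma-s})(g_2\ell_2^{\sigma-\alpha})\ge K^{\phi(\sigma-s)+\phi(\sigma-\alpha)}=K^{\phi(\sigma)}.$$
The number of applications of Step 2 does not depend on $K$, so neither do the implicit constants.

Finally, take $\sigma=\sigma_*=\alpha+d/p-d/q$, and extend the block by the identity to a matrix $A$ on $\mathbb Z^d$. At least half of the $\ell^d$ outputs satisfy $1+|x-o|\ge\ell/4$. The column of $A^{-1}$ at $o$ therefore gives
$$\|A^{-1}\|_{\mathcal S}\gtrsim\ell^{\alpha+d/p}\,g\,\ell^{-d/q}\ge K^\gamma .$$
Rescaling completes the proof of Theorem 3. ∎

## References

[ABK] A. Aldroubi, A. Baskakov, I. Krishtal, *Slanted matrices, Banach frames, and sampling*, J. Funct. Anal. 255 (2008).

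[B] A. G. Baskakov, *Estimates for the entries of inverse matrices and the spectral analysis of linear operators*, Izv. Math. 61 (1997), 1113–1135.

[CT] J. M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[DMS] S. Demko, W. F. Moss, P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984), 491–499.

[FS] Q. Fang, C. E. Shin, *Norm-controlled inversion of Banach algebras of infinite matrices*, C. R. Math. 358 (2020), 407–414.

[FSS] Q. Fang, C. E. Shin, Q. Sun, *Polynomial control on weighted stability bounds and inversion norms of localized matrices on simple graphs*, arXiv:1909.08409.

[GK] K. Gröchenig, A. Klotz, *Norm-controlled inversion in smooth Banach algebras, II*, Math. Nachr. 287 (2014); arXiv:1211.2974.

[GL] K. Gröchenig, M. Leinert, *Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices*, Trans. Amer. Math. Soc. 358 (2006).

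[J] S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).

[SS1] C. E. Shin, Q. Sun, *Polynomial control on stability, inversion and powers of matrices on simple graphs*, J. Funct. Anal. 276 (2019); arXiv:1705.07385.

[SS2] C. E. Shin, Q. Sun, *Differential subalgebras and norm-controlled inversion*, arXiv:1911.08679.

[Su] Q. Sun, *Wiener's lemma for infinite matrices*, Trans. Amer. Math. Soc. 359 (2007).

[Te] R. Tessera, *Left inverses of matrices with polynomial decay*, J. Funct. Anal. 259 (2010), 2793–2813.

[Tr] M. C. Tran et al., *Hierarchy of linear light cones with long-range interactions*, Phys. Rev. X 10 (2020), 031009.
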